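\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{N}
\newcommand{\mult}{\operatorname{mult}_{\GW}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Rt}{\mathbb{R}\{\!\{t\}\!\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tropical bitangent classes via asymptotes]{Tropical bitangent classes via asymptotes: $\mathbb{A}^1$-multiplicities and real signed counts in every degree}
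\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\mathbb{A}^1$-enumerative multiplicity of every tropical bitangent class of a smooth plane curve. Markwig, Payne and Shaw treated quartics with smooth and generic tropicalization, one shape at a time, in residue characteristic different from two and for $2$-divisible value groups. We prove a single formula that holds in every degree, for singular and non-generic tropicalizations, over any Henselian real-valued field of characteristic different from two, and for any line at infinity for which the multiplicities are defined. A class contributes a multiple of the hyperbolic plane, corrected by explicit trace forms when it contains the tropicalization of an asymptote or of the line at infinity. As applications, we remove the genericity hypothesis from the theorems of Markwig, Payne and Shaw on compact classes and on the real signed count. The proof rests on a localization of the residue theorem for Witt groups to parts of a Berkovich curve.
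\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tropicalization sorts the bitangents of a plane curve into finitely many classes, and an enriched count of bitangents splits accordingly. In this paper we determine the contribution of each class to the $\mathbb{A}^1$-enumerative count, which takes values in the Grothendieck-Witt ring.

For quartics this count was introduced by Larson and Vogt \cite{LV}. It depends on a line at infinity and varies with the curve. A smooth tropical quartic has seven bitangent classes \cite{BLMPR} with four lifts each \cite{JL,LM}, and their shapes were classified by Cueto and Markwig \cite{CM}. Going through this classification, Markwig, Payne and Shaw showed that the contribution of a class is determined by the tropicalization and the square classes of the initial coefficients, and that a compact class contributes $2\HH$, twice the hyperbolic plane \cite[Theorems 1.4 and 1.7]{MPS}. They assume that the tropicalization is smooth and generic, that the line at infinity is a coordinate line, that the residue characteristic is not $2$, and that the valuation has a section and a $2$-divisible value group. Related tropical work concerns real lifts of bitangents \cite{GP,Ge} and rational lifts of tritangents to space sextics \cite{CLMR}. Our formula needs none of the assumptions just listed, holds in every degree, and uses no classification.

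\medskip

Throughout, $K$ is a field of characteristic different from $2$ that is Henselian for a nontrivial real valuation. Its residue field $k$ and its value group are arbitrary. We let $C=V(Q)\subset\PP^2_K$ be a smooth curve of degree $d\geq4$. We fix a line $L_\infty$ over $K$ that is \emph{admissible}, meaning that it contains no point of tangency of a bitangent. This is the condition under which the multiplicities are defined. Whenever we speak of $\Gamma=\Trop(C)$, we assume that $C$ misses the three coordinate points, so that $\Gamma$ is a tropical curve of degree $d$.

\subsection*{The multiplicity of a tropical bitangent class}
Let $C_\infty$ be the set of $d$ points of $C$ on $L_\infty$, listed with multiplicity. For $P\in C_\infty$ we call the tangent line $T_P$ an \emph{asymptote}, and we let $\Omega_P$ be the set of its $d-2$ remaining intersection points with $C$. For a finite Galois set $\Omega$, write $[\Omega]$ for the trace form of the corresponding \'etale algebra. Let $\cX_\infty$ be the set of ordered pairs of disjoint two-element subsets of $C_\infty$, and let $\iota$ reverse the order.

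Bitangent classes are taken in the compactified tropical dual plane. We write $n_S$ for the number of bitangents that tropicalize into a class $S$, counted with multiplicity, and $\mult(S)\in\GW(K)$ for the sum of their $\mathbb{A}^1$-enumerative multiplicities.

\begin{theorem}[Section \ref{sec:proof}]\label{thm:main}
For every bitangent class $S$ of $\Gamma$, the number $n_S$ is even and
\[
\mult(S)=\frac{n_S}{2}\,\HH+\sum_{\Trop(T_P)\in S}\Tr_{K(P)|K}\big((d-2)\qf1-[\Omega_P]\big)+e_S .
\]
The sum runs over Galois orbits in $C_\infty$. The term $e_S$ equals $2[\cX_\infty/\iota]-[\cX_\infty]$ if $\Trop(L_\infty)\in S$, and is zero otherwise. In particular, all but at most $d+1$ classes contribute a multiple of $\HH$.
\end{theorem}

The idea is as follows. Four collinear points of $C$ that are symmetric about their centroid are cut out on their line by a polynomial $q^2-\delta$, with $q$ quadratic. Such quadruples form a curve, and the bitangents are the zeros of $\delta$ on it. Wherever $\delta$ is not a square, the four points are conjugate in pairs, and the line tropicalizes to a tropical bitangent. Thus the class $\qf1-\qf\delta$ is supported over the bitangent classes. We show that the residue theorem can then be applied to one class at a time (Theorem \ref{thm:local}). The resulting Theorem \ref{thm:analytic} is finer than Theorem \ref{thm:main} and involves no tropical coordinates.

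\subsection*{Smooth tropicalizations}
If $\Gamma$ is smooth and $L_\infty$ is a coordinate line, the asymptotes can be read off from the Newton subdivision. This extends the first of the two results of \cite{MPS} quoted above to every degree, and frees the second from genericity.

\begin{theorem}[Theorems \ref{thm:explicit} and \ref{thm:quartic}]\label{thm:smoothintro}
Let $\Gamma$ be smooth and let $L_\infty$ be a coordinate line.
\begin{enumerate}
\item Suppose that $\operatorname{char}k$ is $0$ or at least $d$, and that the valuations of the coefficients of $Q$ avoid finitely many hyperplanes. Then $\mult(S)-\frac{n_S}{2}\HH$ is given by a closed formula in $\Gamma$ and the square classes of the coefficients of $Q$.
\item If $d=4$, then with no further hypothesis every compact class contributes a multiple of $\HH$, and so do all but at most two of the classes.
\end{enumerate}
\end{theorem}

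Genericity cannot be dropped from (1), by Example \ref{ex:nongeneric}. Smoothness of $\Gamma$ cannot be dropped from the statement on compact classes, by Example \ref{ex:compact}. Theorem \ref{thm:main} covers both examples.

\subsection*{The real signed count}
Over the reals, Larson and Vogt proved that the total signed count for a quartic is nonnegative, and Kummer and McKean \cite{KM} proved that it is at most $8$. Blomme \cite{Bl} computed the total signed count in every degree by extending the formula of Fabricius-Bjerre \cite{FB} to the projective plane; the tangent lines at the real points at infinity already occur in his work. A count with different signs is studied in \cite{BBG}. Taking signatures in Theorem \ref{thm:main} gives the count in each class separately.

\begin{theorem}[Theorems \ref{thm:real} and \ref{thm:024}]
Let $K=\Rt$. In every degree, the signed count of each bitangent class is even and nonnegative. For a quartic with smooth tropicalization, the total signed count relative to an admissible coordinate line is $0$, $2$ or $4$.
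\end{theorem}

For generic tropicalizations, the last statement is \cite[Theorem 1.8]{MPS}.

\subsection*{Organization of this paper}
Section \ref{sec:prelim} fixes conventions on quadratic forms, bitangents and their classes. Section \ref{sec:residue} proves the localized residue theorem. In Section \ref{sec:main} we construct the auxiliary curve, compute its residues, and prove Theorem \ref{thm:main}. Section \ref{sec:smooth} evaluates the formula for smooth tropicalizations. Section \ref{sec:real} contains the real results and the two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Field conventions and trace forms}
We write $|\cdot|$ for the absolute value of $K$ and of its valued extensions, and $a\approx a'$ if $|a-a'|<|a|$. Our reference for quadratic forms is \cite{Lam}. An element of $\GW(K)$ is determined by its degree and its image in the Witt ring $W(K)=\GW(K)/\mathbb{Z}\HH$. We will use the relation $2\qf1=2\qf2$.

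For a finite set $\Omega$ with a continuous action of the absolute Galois group, put
\[
\varepsilon(\Omega)=\#\Omega\cdot\qf1-[\Omega].
\]
This is additive in $\Omega$ and vanishes on a fixed point. For a finite Galois set $\cX$ with a free involution $\iota$ commuting with the Galois action, put
\[
w(\cX)=2[\cX/\iota]-[\cX].
\]
Both classes have degree zero. Suppose that $\cX/\iota$ is one orbit, with field $K'$, and that $\cX$ corresponds to $K'[z]/(z^2-a)$. Then $[\cX]=\Tr_{K'|K}(\qf2+\qf{2a})$, so
\begin{equation}\label{eq:w}
w(\cX)=\Tr_{K'|K}\big(\qf2-\qf{2a}\big).
\end{equation}
In particular, only those $\xi\in\cX$ that are Galois conjugate to $\iota\xi$ contribute to $w$.

\begin{lemma}\label{lem:pairs}
If $\cX$ is the set of ordered pairs of distinct elements of $\Omega$, with $\iota$ reversing the order, then $w(\cX)=\varepsilon(\Omega)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthogonal basis of the algebra of $\Omega$, with $[\Omega]=\sum\qf{a_i}$, and put $\lambda=\sum_{i<j}\qf{a_ia_j}$. From $\Omega\times\Omega=\Omega\sqcup\cX$ we get $[\Omega]+[\cX]=n\qf1+2\lambda$. The $\iota$-invariant part of the algebra of $\cX$ carries the form $\qf2[\cX/\iota]$. Its orthogonal complement has the orthogonal basis $e_i\otimes e_j-e_j\otimes e_i$ and carries $\qf2\lambda$. Hence $2[\cX]=2[\cX/\iota]+2\lambda$, and $w(\cX)=[\cX]-2\lambda=n\qf1-[\Omega]$.
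\end{proof}

\subsection{Bitangents and their multiplicities}\label{sec:mult}
Write $L\cdot C$ for the divisor that $C$ cuts out on a line $L$. A \emph{bitangent} is a pair $(L,D)$, where $D$ is an effective divisor of degree $2$ on $L$ and $2D\leq L\cdot C$. The divisor $D$ determines $L$. By admissibility, the divisors $D$ form a complete subvariety of the affine variety $\operatorname{Sym}^2(\PP^2\setminus L_\infty)$, so they are finite in number.

Choose affine coordinates $x,y$ on $\PP^2\setminus L_\infty$ in which no bitangent is vertical. Describe $L$ by $y=mx+b$ and $D$ by $q=x^2+q_1x+q_0$, and write
\[
Q(x,mx+b)\equiv c_0+c_1x+(c_2+c_3x)\,q\pmod{q^2}.
\]
The scheme of bitangents is the complete intersection $V(c_0,c_1,c_2,c_3)$ in the affine space with coordinates $b,m,q_0,q_1$. Its coordinate ring carries the bilinear form of Scheja and Storch \cite{SS}, which is the orthogonal sum of its restrictions to the local rings.

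\begin{definition}[$\GW$-multiplicity]
For a closed point $z$ of the scheme of bitangents, $\mult(z)\in\GW(K)$ is the class of the Scheja-Storch form on the local ring at $z$.
\end{definition}

This is the usual local index of $\mathbb{A}^1$-enumerative geometry; compare \cite{KW}. We use two properties from \cite{SS}. In a finite flat family of such complete intersections, the form is nondegenerate and commutes with base change. At a point $z$ where the Jacobian determinant $J$ is nonzero, the local form is $\Tr_{K(z)|K}\qf J$.

If $Q(x,mx+b)=q^2r$, then the Jacobian matrix is block triangular, and its diagonal blocks are the multiplications by $Q_y=\partial Q/\partial y$ and by $-2r$ on $K(z)[x]/(q)$. Since $C$ is smooth, $Q_y$ is a unit in this algebra. Writing $\Nm$ for the norm of the algebra, we obtain
\begin{equation}\label{eq:qtype}
\mult(z)=\Tr_{K(z)|K}\qf{\Nm(Q_y\,r)}\qquad\text{if $r$ is prime to $q$.}
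\end{equation}
For $d=4$ the polynomial $r$ is a nonzero constant, and \eqref{eq:qtype} is the multiplicity of \cite{LV,MPS}. For a real bitangent with two real points of tangency it is the sign of \cite{FB,Bl}. The affine coordinates used here are unrelated to those used for tropicalization, and our formulas hold for every choice of them.

\subsection{Tropical bitangent classes}
We tropicalize by $\log|\cdot|$, so the rays of a tropical line point left, down, and in the direction $(1,1)$. A tropical line $\Lambda$ is \emph{bitangent} to $\Gamma$ if $\Lambda\cap\Gamma$ has a connected component of stable intersection multiplicity at least $4$, or two components of multiplicity at least $2$. Identifying $\Lambda$ with its vertex $(X_1,X_2)$, the tropical bitangents form a finite union of polyhedra in $\mathbb{R}^2$. This set is closed, because components can only merge in a limit.

\begin{definition}[Bitangent class]
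A \emph{bitangent class} of $\Gamma$ is a connected component of the closure of this set in the compact tropicalization of $(\PP^2)^\vee$. We call it \emph{compact} if it lies in $\mathbb{R}^2$.
\end{definition}

\begin{remark}
Taking the closure does not join different components, so for quartics these are the classes of \cite{MPS}. Indeed, up to symmetry there are two kinds of boundary points. If $X_1,X_2\to-\infty$ with $X_1-X_2$ bounded, then only the diagonal ray of $\Lambda$ meets $\Gamma$, and bitangency depends only on $X_1-X_2$. If $X_1,X_2\to+\infty$, then $\Lambda\cap\Gamma$ has one component on each diagonal ray of $\Gamma$, whose multiplicity is the weight of that ray, and bitangency does not depend on $\Lambda$. In both cases the tropical bitangents in a suitable small neighborhood of the boundary point form a connected set.
\end{remark}

\begin{lemma}\label{lem:trop}
Let $L$ be a line over a complete algebraically closed valued extension of $K$. Suppose that $L\cdot C\geq P_1+P_1'+P_2+P_2'$, where $P_i$ and $P_i'$ have the same image in the tropical projective plane. Then $\Trop(L)$ lies in a bitangent class.
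\end{lemma}

\begin{proof}
Replace any vanishing coefficients of $L$ by very small nonzero ones, obtaining a line $L'$ with tropicalization $\Lambda'$. It suffices to show that $\Lambda'$ is bitangent. By \cite[Theorem 6.4]{OR}, the stable multiplicity of a component of $\Lambda'\cap\Gamma$ is the number of points of $L'\cdot C$ that tropicalize into its closure.

Consider the two points of $L'\cdot C$ that arise from $P_i$ and $P_i'$. If $P_i$ lies in the torus, they have the same tropicalization. Otherwise they tropicalize into the closure of one and the same ray of $\Gamma$, and $\Lambda'$ meets that ray in a connected set. Either way they count toward the same component.
\end{proof}

In particular, every bitangent of $C$ tropicalizes into a class.

\subsection{Asymptotes}\label{sec:asym}
By admissibility, $L_\infty\cdot C$ has at most one multiple point. We regard $C_\infty$ as a Galois set with $d$ elements, in which a point of multiplicity $n>1$ is replaced by $n$ fixed points. For $P\in C_\infty$, let $K(P)$ be the separable extension of $K$ given by its stabilizer. The divisor $\Omega_P=T_P\cdot C-2P$ is geometrically reduced, again by admissibility, so it is a Galois set over $K(P)$ with $d-2$ elements. Put
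\[
\cX=\{(P,A,B): P\in C_\infty,\ A,B\in\Omega_P,\ A\neq B\}\ \sqcup\ \cX_\infty ,
\]
where $\iota$ exchanges $A$ and $B$ on the first part. We say that $(P,A,B)$ \emph{lies over} the pair $(T_P,2P+A+B)$, and that $(D,D')\in\cX_\infty$ lies over $(L_\infty,D+D')$.

\section{A localized residue theorem}\label{sec:residue}

\subsection{Extensions of the ground field}

\begin{lemma}\label{lem:inject}
\begin{enumerate}
\item If $K'$ is the completion of the perfect closure of $K$, then $W(K)\to W(K')$ is injective.
\item Let $K$ be complete, and let $K_1$ be the completion of $K(\tau)$ for the Gauss norm. Then multiplication by $\qf1-\qf\tau$ is an injection $W(K)\to W(K_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Purely inseparable extensions have odd degree, so they preserve anisotropy by Springer's theorem \cite[Chapter VII]{Lam}. Completion of a Henselian field does too. Indeed, if $\sum a_ix_i^2=0$ in the completion with $x_1\neq0$, approximate $x_2,x_3,\dots$ and solve for $x_1$ by Hensel's lemma.

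(2) We adapt Springer's argument for complete fields. Let $\varphi$ be an anisotropic form on $V$, and put $B(v,v')=\varphi(v+v')-\varphi(v)-\varphi(v')$. Then $|B(v,v')|^2\leq|\varphi(v)\varphi(v')|$, since otherwise the Newton polygon of $\varphi(v+\lambda v')$ would give two roots $\lambda\in K$. Hence $\|v\|=|\varphi(v)|^{1/2}$ is a norm on $V$. As $K$ is complete, it is equivalent to the maximum norm in a basis.

Take polynomials $v=\sum z_{2n}\tau^n$ and $v'=\sum z_{2n+1}\tau^n$ in $V[\tau]$, not both zero. Let $N$ be the least index for which $\|z_N\|$ attains its maximum $M$. The coefficient of $\tau^N$ in $\varphi(v)-\tau\varphi(v')$ is $\pm\varphi(z_N)$ plus terms $\pm B(z_j,z_{2N-j})$ with $j<N$. Its absolute value is therefore $M^2$. Thus $|\varphi(v)-\tau\varphi(v')|$ is bounded below by a fixed positive multiple of the squared maximum norm of $(v,v')$. By homogeneity and continuity this bound persists over $K_1$, so $\varphi\perp-\tau\varphi$ is anisotropic there.
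\end{proof}

\subsection{Residues}
Let $Y$ be a smooth projective curve over a perfect field $F$ of characteristic different from $2$. Let $\eta$ be a nonzero rational $1$-form, and let $p$ be a closed point with uniformizer $u$. We write $\eta\sim au^n\,du/u$, with $a\in F(p)^\times$, for the leading term, and define
\[
\Res_p\qf\eta=\begin{cases}\Tr_{F(p)|F}\qf a&\text{if $n$ is even,}\\0&\text{if $n$ is odd,}\end{cases}
\]
in $W(F)$. This does not depend on $u$, and it is unchanged when $\eta$ is multiplied by a square in $F(p)(\!(u)\!)$. We extend it linearly to formal combinations of symbols $\qf\eta$. The residue theorem of Geyer, Harder, Knebusch and Scharlau \cite{GHKS} states that
\begin{equation}\label{eq:GHKS}
\sum_p\Res_p\qf\eta=0\quad\text{in }W(F).
\end{equation}

Now let $K$ be complete and perfect, and let $Y$ be a connected smooth projective curve over $K$. Its Berkovich analytification $Y^\an$ is a compact Hausdorff space \cite{Ber}. A point $p\in Y^\an$ is either a closed point of $Y$ or an absolute value on $K(Y)$. We write $K_p$ for the Laurent series field $K(p)(\!(u)\!)$ in the first case, and for the completion of $K(Y)$ in the second.

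\begin{theorem}\label{thm:local}
Let $\delta\in K(Y)^\times$ and let $\eta$ be a nonzero rational $1$-form. Let $Z\subset Y^\an$ be a closed set such that $\delta$ is a square in $K_p$ for every $p\notin Z$. If $S$ is open and closed in $Z$, then
\[
\sum_{\text{closed points }p\in S}\Res_p\big(\qf\eta-\qf{\delta\eta}\big)=0\quad\text{in }W(K).
\]
\end{theorem}

The proof uses Pfister forms as characteristic functions, an idea borrowed from real algebraic geometry; compare \cite{Ma}.

\begin{proof}
Put $\beta=\qf\eta-\qf{\delta\eta}$ and $S'=Z\setminus S$. Call a rational function $f$ \emph{small} at $p$ if $|f(p)|<|2|$, and \emph{large} at $p$ if $|f(p)|>|2|^{-1}$, poles included. Both conditions are open. Given $s\in S$ and $s'\in S'$, some $f$ satisfies $|f(s)|<|f(s')|$. Then a suitable $cf^N$ with $c\in K^\times$ is small at $s$ and large at $s'$. By compactness of $S\times S'$, finitely many functions $f_1,\dots,f_n$ serve for all pairs $(s,s')$.

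Adjoin $\tau_1,\dots,\tau_n$ successively as in Lemma \ref{lem:inject}(2), and let $F$ be the completed perfect closure of the result. Put $\pi_i=\qf1-\qf{\tau_i}$ and $\pi=\prod\pi_i$. By Lemma \ref{lem:inject}, multiplication by $\pi$ is an injection $W(K)\to W(F)$.

On $Y_F$ define
\[
e_i^0=\qf1-\qf{\tau_i+f_i^2},\qquad e_i^1=\qf{\tau_i+f_i^2}-\qf{\tau_i},
\]
so that $e_i^0+e_i^1=\pi_i$. Say that $\sigma\in\{0,1\}^n$ \emph{fits} $p\in Y^\an$ if $\sigma_i=0$ whenever $f_i$ is small at $p$, and $\sigma_i=1$ whenever $f_i$ is large at $p$. Let $\Sigma$ be the set of all $\sigma$ that fit some point of $S$. No element of $\Sigma$ fits a point of $S'$. Put
\[
\chi=\sum_{\sigma\in\Sigma}\prod_{i=1}^n e_i^{\sigma_i}.
\]

Let $\tilde p$ be a closed point of $Y_F$, with image $p\in Y^\an$. We compute modulo squares in $F(\tilde p)(\!(u)\!)$. In the complete field $F(\tilde p)$, the element $1+a$ is a square whenever $|a|<|4|$. So $\tau_i+f_i^2$ has the square class of $\tau_i$ if $f_i$ is small at $p$, and it is a square if $f_i$ is large at $p$. Consequently $\prod e_i^{\sigma_i}$ vanishes at $\tilde p$ unless $\sigma$ fits $p$. There are three cases.
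\begin{itemize}
\item If $p\in S$, then $\Sigma$ contains every $\sigma$ that fits $p$, and $\chi=\prod(e_i^0+e_i^1)=\pi$ at $\tilde p$.
\item If $p\in S'$, then $\chi=0$ at $\tilde p$.
\item If $p\notin Z$, then $\beta=0$ at $\tilde p$. This is clear if $p$ is a closed point. Otherwise $K_p$ embeds in $F(\tilde p)$, so $\delta(\tilde p)$ is a nonzero square.
\end{itemize}
Applying \eqref{eq:GHKS} to $\chi\beta$ on $Y_F$ gives $\pi\sum\Res_{\tilde p}\beta=0$, where the sum is over the points $\tilde p$ above $S$. If $p$ is not a closed point, then $\eta$ and $\delta\eta$ have neither a zero nor a pole at $\tilde p$, and $\Res_{\tilde p}\beta=0$. If $p$ is a closed point, the residues above it add up to the image of $\Res_p\beta$ in $W(F)$. The theorem follows from the injectivity of multiplication by $\pi$.
\end{proof}

\section{The $\GW$-multiplicity of a bitangent class}\label{sec:main}

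Until the last proof of this section, $K$ is complete and perfect.

\subsection{Paired divisors}
Let $\cE$ be the projective variety of pairs $(L,E)$, where $L$ is a line and $E$ is an effective divisor of degree $4$ on $L$. Let $\cE_C\subset\cE$ be the subscheme where $E\leq L\cdot C$. It is the zero scheme of a section of a vector bundle, and this section depends linearly on $Q$.

\begin{definition}[Paired point]
A point of $\cE^\an$ is \emph{paired} if, over some algebraically closed valued extension of $K$, it is represented by $(L,P_1+P_1'+P_2+P_2')$, where $P_i$ and $P_i'$ have the same image in $(\PP^2_K)^\an$. We write $Z$ for the set of paired points, and $Z_C=Z\cap\cE_C^\an$.
\end{definition}

The set $Z$ is closed. Indeed, it is the image of a closed subset of the compact analytification of the variety of lines with four marked points. A bitangent $(L,D)$ gives the paired point $(L,2D)$. Galois conjugate points have the same image in $(\PP^2_K)^\an$, so:
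\begin{equation}\label{eq:conj}
\text{if $\xi\in\cX$ is conjugate to $\iota\xi$, then $\xi$ lies over a point of $Z_C$.}
\end{equation}
For a subset $S$ of $\cE^\an$, let $\cX_S$ be the set of elements of $\cX$ lying over $S$.

\begin{theorem}\label{thm:analytic}
For every open and closed subset $S$ of $Z_C$,
\[
\sum_{\text{bitangents }z\in S}\mult(z)=w(\cX_S)\quad\text{in }W(K).
\]
\end{theorem}

Here $C$ may pass through the coordinate points. The theorem also applies to finer notions of tropical class, such as those that record the two tropical points of tangency along with the line.

\subsection{The curve of balanced divisors}
Suppose that $E$ is disjoint from $L_\infty$, and that $L$ is given by $y=mx+b$. The monic quartic polynomial defining $E$ can be written uniquely as
\begin{equation}\label{eq:E}
E(x)=q(x)^2+gx-\delta,\qquad q=x^2+q_1x+q_0 .
\end{equation}
Thus $m,b,q_0,q_1,g,\delta$ are local coordinates on $\cE$. We call $(L,E)$ \emph{balanced} if $g=0$. Equivalently, the roots of $E(x)$ can be numbered so that $x_1+x_2=x_3+x_4$. The two \emph{halves} $\{x_1,x_2\}$ and $\{x_3,x_4\}$ are then the roots of $q\mp\sqrt\delta$.

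Let $B\subset\cE_C$ be the scheme of balanced pairs. Its points with $\delta=0$ are the bitangents. Where $\cE_C$ is \'etale over the dual plane and $dg\neq0$, the scheme $B$ is a smooth curve, and the equation
\[
dg\wedge\eta=dm\wedge db
\]
on $\cE_C$ defines a nowhere vanishing $1$-form $\eta$ on $B$.

\begin{lemma}\label{lem:coord}
The scheme $B$ does not depend on the affine coordinates. A change of affine coordinates multiplies $\delta$ and $\eta$ by squares on $B$.
\end{lemma}

\begin{proof}
A change of coordinates with determinant $e$ replaces the parameter $x$ on $L$ by $\alpha x+\alpha'$, where $\alpha$ and $\alpha'$ are functions of $m$ and $b$. It multiplies $g$ by $\alpha^3$, and it multiplies $\delta$ by $\alpha^4$ modulo $g$. It multiplies $dm\wedge db$ by $e^2\alpha^{-3}$, as one checks for translations, diagonal maps, the shears $y\mapsto y+cx$, and the exchange of $x$ and $y$. Hence it multiplies $\eta$ by $(e\alpha^{-3})^2$.
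\end{proof}

At a point of $B$, write $Q(x,mx+b)=E(x)r(x)$.

\begin{lemma}\label{lem:general}
For all $Q$ in a dense Zariski open set, the following hold.
\begin{enumerate}
\item The curve $C$ is smooth and transverse to $L_\infty$, with no flex on $L_\infty$.
\item The scheme $B$ has pure dimension one, and $r$ is prime to $E$ outside a finite subset of $B$. On this subset, $\gcd(E,r)$ has degree one and $\delta\neq0$.
\item At every point of $B$ where $r$ is prime to $E$, the scheme $\cE_C$ is \'etale over the dual plane and $dg\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard. The balanced pairs form a variety of dimension $5$. Fix one of them, with $L=\{y=0\}$. The condition $E\leq L\cdot C$ imposes four independent linear conditions on $Q$, and says that
\[
Q=E(x)r(x)+yQ_1(x)+y^2Q_2(x,y).
\]
Here $r$ and $Q_1$ are arbitrary polynomials of degrees at most $d-4$ and $d-1$. We may ignore $r=0$, since it makes $C$ reducible. So for general $Q$ the scheme $B$ is a curve, a further condition of codimension one holds at finitely many of its points, and a condition of codimension two holds at none. The condition $\deg\gcd(E,r)\geq j$ has codimension at least $j$, for $j=1,2$. The equation $\delta=0$ is one more condition, imposed on the pair itself. This proves (2).

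If $r$ is prime to $E$, the factorization $Er$ deforms uniquely with $(m,b)$, which gives \'etaleness. Differentiating it yields
\begin{equation}\label{eq:diff}
2q\,dq+x\,dg-d\delta\equiv h\,(x\,dm+db)\pmod E,\qquad h=Q_y/r .
\end{equation}
Let $\lambda$ be the functional on polynomials modulo $E$ that takes the coefficient of $x$ in the basis $1,x,q,xq$. Then $dg=\lambda(xh)\,dm+\lambda(h)\,db$. As $Q_1$ varies, $h$ takes every value modulo $E$. The functionals $\lambda(h)$ and $\lambda(xh)$ are independent, as $h=1$ and $h=x$ show. So $dg=0$ has codimension two.
\end{proof}

We call $C$ \emph{general} if $L_\infty$ is admissible and (1)--(3) hold. In that case let $Y$ be the smooth projective model of $B$, which may be disconnected. It maps to $\cE_C$. Each of its points maps either into $B$ or to a pair $(L,E)$ with $E$ meeting $L_\infty$.

\subsection{Local computations}
For a closed point $z$ of $\cE_C$, put
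\[
\cR(z)=\sum_{p\in Y,\ p\mapsto z}\Res_p\big(\qf\eta-\qf{\delta\eta}\big)\in W(K).
\]

\begin{proposition}\label{prop:res}
Let $C$ be general. If $z$ is a bitangent, then $\cR(z)=\mult(z)$. Otherwise $\cR(z)=-w(\cX_z)$.
\end{proposition}

\begin{proof}
Both sides are traces from $K(z)$, so we may assume that $z=(L,E)$ is rational. By Lemma \ref{lem:coord}, we may choose the affine coordinates to suit $z$.

\smallskip
\emph{Case 1: $E$ is disjoint from $L_\infty$.} Here $\cX_z$ is empty, and we may assume $z\in B$. If $E$ and $r$ have a common root $x_0$, then $x_0$ is rational and $\delta(z)=q(x_0)^2\neq0$, by Lemma \ref{lem:general}(2). So $\delta$ is a square at each point above $z$, and $\cR(z)=0$. If $r$ is prime to $E$ and $\delta(z)\neq0$, then $\eta$ and $\delta\eta$ have order zero, and again $\cR(z)=0$.

There remain the bitangents. Reducing \eqref{eq:diff} modulo $q$ gives
\[
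dg\wedge(-d\delta)=\Nm(Q_y/r)\,dm\wedge db\quad\text{at }z.
\]
Thus $\delta$ is a uniformizer and $\eta\sim-d\delta/\Nm(Q_y/r)$. The residue of $\qf\eta$ is zero, and that of $\qf{\delta\eta}$ is $\qf{-\Nm(Q_yr)}$. By \eqref{eq:qtype}, $\cR(z)=\mult(z)$.

\smallskip
For the other cases we express $dg$ through the roots. Put
\[
\sigma=x_1+x_2-x_3-x_4,\qquad \gamma=\tfrac12(x_3x_4-x_1x_2).
\]
If $\bar q$ is the average of $(x-x_1)(x-x_2)$ and $(x-x_3)(x-x_4)$, then $E=\bar q^{\,2}-(\frac12\sigma x+\gamma)^2$. Comparing with \eqref{eq:E} modulo $\sigma^2$, we find that along $\sigma=0$
\begin{equation}\label{eq:dg}
\delta=\gamma^2,\qquad dg=-\gamma\,d\sigma .
\end{equation}

\smallskip
\emph{Case 2: $L\neq L_\infty$, and $E$ contains the point $P=L\cap L_\infty$.} Choose coordinates with $L=\{y=0\}$. Along a branch of $Y$ through $z$, the number of roots $x_i$ with a pole is the multiplicity of $P$ in $E$. Since $\sigma=0$, this number cannot be one. As $P$ is not a flex, it remains to treat $L=T_P$ and $E=2P+A+A'$, with distinct affine points $A,A'$. Put $\Delta=(x(A)-x(A'))^2$, so that $w(\cX_z)=\qf2-\qf{2\Delta}$.

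If the two roots with a pole form one half, then that half is defined over the local field of the branch. In this case $\delta$ is a square and the branch contributes nothing. On any other branch we may take $x_1$ and $x_3$ to be the roots with a pole.

Near $P$, the curve $C$ is given by $y/x=au^2+\cdots$, where $u=1/x$ and $a\neq0$. Put $u_i=1/x_i$, $e_1=u_1+u_3$ and $e_2=u_1u_3$. The line is determined by these two points near $P$, and it determines the simple intersection points near $A$ and $A'$. So $e_1,e_2$ are formal coordinates on $\cE_C$ at $z$. The congruence $m+bu\equiv au^2+\cdots$ modulo $u^2-e_1u+e_2$ shows that the linear parts of $m$ and $b$ are $-ae_2$ and $ae_1+ce_2$, for some constant $c$. Hence
\[
dm\wedge db=(a^2+\cdots)\,de_1\wedge de_2 .
\]
Let $v=x_4-x_2$. Then $v^2$ is a power series over $K$ in $e_1,e_2$ with constant term $\Delta$. Our branches satisfy $G=0$, where
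\[
G=e_1^2-4e_2-v^2e_2^2=e_2^2\,\sigma\,(x_1-x_3+v).
\]
Conversely, $G=0$ is a single smooth branch over $K$ whose generic point is balanced. It has the uniformizer $s=e_1/2$, with $e_2\sim s^2$ and $x_1\sim x_3\sim1/s$.

On this branch $dG=2ve_2^2\,d\sigma$ and $\gamma=\frac12v(x_3-x_2)$. By \eqref{eq:dg},
\[
dg=-\frac{x_3-x_2}{4e_2^2}\,dG\equiv(s^{-5}+\cdots)\,de_2\pmod{de_1}.
\]
Therefore
\[
\eta\sim-2a^2s^6\,\frac{ds}{s},\qquad\delta\sim\frac{\Delta}{4s^2},
\]
and $\cR(z)=\qf{-2}-\qf{-2\Delta}=-w(\cX_z)$.

\smallskip
\emph{Case 3: $L=L_\infty$.} Now $E$ consists of four distinct directions, with slopes $\mu_1,\dots,\mu_4$. Each partition of $E$ into halves $D,D'$ determines a map $L_\infty\to\PP^1$ of degree two with fibers $D$ and $D'$. We choose the vertical direction to avoid $E$, the critical points of these three maps, and the limiting directions of the lines along the branches of $Y$ through $z$.

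Put $u=1/b$ and $\xi_i=1/(\mu_i-m)$. Near its $i$th point at infinity, $C$ is given by $y=\mu_ix+O(1)$, so $ux_i=\xi_i\,(1+O(u))$. Along a branch of $Y$ through $z$ we have $u\to0$ and $m\to m_0\neq\infty$. Moreover $m_0\neq\mu_i$, since otherwise $x_i$ would have a pole of higher order than the other three roots. Thus $\sigma=0$ forces
\[
\xi_1+\xi_2=\xi_3+\xi_4\quad\text{at }m_0 .
\]
This says that $m_0$ is one of the two critical points of
\[
\frac{(m-\mu_1)(m-\mu_2)}{(m-\mu_3)(m-\mu_4)}.
\]
They are the roots of a quadratic polynomial of discriminant $4\rho$, where
\[
\rho=(\mu_1-\mu_3)(\mu_1-\mu_4)(\mu_2-\mu_3)(\mu_2-\mu_4).
\]

At such a point put $\gamma_0=\frac12(\xi_3\xi_4-\xi_1\xi_2)$. It is nonzero because the $\xi_i$ are distinct, and
\[
\frac{\partial(u\sigma)}{\partial m}=\xi_1^2+\xi_2^2-\xi_3^2-\xi_4^2=4\gamma_0\quad\text{at }(m,u)=(m_0,0).
\]
So each pair $(\{D,D'\},m_0)$ gives exactly one geometric branch, with uniformizer $u$. Different pairs give different branches, because four distinct points can be balanced in only one way. On the branch, $\gamma\sim\gamma_0u^{-2}$ and $\partial g/\partial m\sim-4\gamma_0^2u^{-3}$. Therefore
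\[
\eta=\frac{db}{\partial g/\partial m}\sim\frac{u^2}{4\gamma_0^2}\,\frac{du}{u},\qquad\delta\sim\gamma_0^2u^{-4}.
\]

Let $\theta=\frac14(\mu_1+\mu_2-\mu_3-\mu_4)^2$, which is nonzero because $\infty$ is not a critical point. Both $\gamma_0$ and $\sqrt\theta$ are symmetric in each half and change sign when the halves are exchanged. So $\gamma_0^2$ and $\theta$ have the same square class in the residue field of the branch, and the residue is the trace of $\qf\theta-\qf1$. Let $A$ be the cubic \'etale algebra of partitions of $E$; it contains $\theta$ and $\rho$. Summing first over the two values of $m_0$, and using \eqref{eq:w}, we get
\begin{align*}
-\cR(z)&=\Tr_{A|K}\big((\qf2+\qf{2\rho})(\qf1-\qf\theta)\big)\\
&=w(\cX_z)+\qf2\Tr_{A|K}\big(\qf\rho-\qf{\rho\theta}\big).
\end{align*}

It remains to see that the last trace vanishes. Let $\Theta(\zeta)$ be the monic cubic polynomial whose roots are the three values of $\theta$. The differences between $\theta$ and the other two roots are $(\mu_1-\mu_4)(\mu_2-\mu_3)$ and $(\mu_1-\mu_3)(\mu_2-\mu_4)$, so $\Theta'(\theta)=\rho$. Also $-\Theta(0)$ is the square of the symmetric function
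\[
\tfrac18(\mu_1+\mu_2-\mu_3-\mu_4)(\mu_1+\mu_3-\mu_2-\mu_4)(\mu_1+\mu_4-\mu_2-\mu_3).
\]
Apply \eqref{eq:GHKS} on $\PP^1$ to $\qf{d\zeta/\Theta}-\qf{\zeta\,d\zeta/\Theta}$. The residue at $0$ is $\qf1$, the residue at $\infty$ is $\qf{-1}$, and the residues at the roots of $\Theta$ add up to $\Tr_{A|K}(\qf\rho-\qf{\rho\theta})$. Hence this trace is zero in $W(K)$.
\end{proof}

\subsection{Proof of the main formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Suppose first that $C$ is general. Let $p\in Y^\an$ be a point such that $\delta$ is not a square in $K_p$. Then the two halves of $E$ are conjugate over $K_p$. If $p$ is not a closed point, this shows that its image in $\cE^\an$ is paired. If $p$ is a closed point, take an automorphism of the algebraic closure of $K_p$ that exchanges the halves. It induces an automorphism of $\overline K$ over $K(p)$ that exchanges their specializations, so the image of $p$ is again paired. We may therefore apply Theorem \ref{thm:local}, on each component of $Y$, to the preimages of $Z_C$ and $S$. This gives $\sum_{z\in S}\cR(z)=0$, and Proposition \ref{prop:res} yields the formula.

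Now let $C$ be arbitrary. Choose disjoint open sets $U\supset S$ and $U'\supset Z_C\setminus S$ in $\cE^\an$. Let $C'=V(Q')$, where the coefficients of $Q'$ lie in $K$ and are sufficiently close to those of $Q$. Then $C'$ is smooth and $L_\infty$ is admissible for it. The section defined by $Q$ has no zero on the compact set $Z\setminus(U\cup U')$, so neither has the section defined by $Q'$. Hence $S'=Z_{C'}\cap U$ is open and closed in $Z_{C'}$. We compare the two sides of the formula for $(C,S)$ and $(C',S')$.

Over a Zariski neighborhood of $Q$, the schemes of bitangents form a finite flat family of complete intersections. On an \'etale neighborhood of the $K$-point $Q$, this family splits into pieces indexed by the closed points of the fiber over $Q$. The Scheja-Storch form splits orthogonally along with it. All $K$-points close to $Q$ lift to nearby $K$-points of the \'etale neighborhood. The isometry class of a nondegenerate symmetric matrix over $K$ is unchanged by a small perturbation. So each bitangent of $C$ is replaced by a cluster of nearby bitangents of $C'$ with the same total multiplicity, and the left sides agree.

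If $L_\infty\cdot C$ has a multiple point, that point is rational. In this case we only allow those $Q'$ for which it breaks up into distinct rational points. They form an open set, for the valuation topology, with $Q$ in its closure. In all cases, Krasner's lemma now identifies the Galois sets $C_\infty$ and $C'_\infty$. Corresponding asymptotes are close and the $\Omega_P$ are reduced, so it identifies the $\Omega_P$ as well. We obtain an isomorphism between the sets $\cX$ for $C$ and $C'$ under which corresponding elements lie over nearby points of $\cE$. By \eqref{eq:w} and \eqref{eq:conj}, the elements that contribute to $w$ lie over $Z_C$ and $Z_{C'}$, respectively. Such an element lies over $S$ if and only if its counterpart lies over $S'$. So the right sides agree.

A nonempty open set for the valuation topology is Zariski dense, so we may take $C'$ general. The theorem follows.
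\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All terms commute with valued field extension. By Lemma \ref{lem:inject}(1), we may assume that $K$ is complete and perfect. The map $(L,E)\mapsto\Trop(L)$ is continuous on $\cE^\an$, and by Lemma \ref{lem:trop} it sends $Z_C$ into the union of the finitely many bitangent classes. So the preimage of $S$ in $Z_C$ is open and closed.

By Theorem \ref{thm:analytic} and \eqref{eq:conj}, the Witt class of $\mult(S)$ is $w$ of the set of all elements of $\cX$ whose line tropicalizes into $S$. By Lemma \ref{lem:pairs}, the orbit of an asymptote $T_P$ contributes $\Tr_{K(P)|K}\varepsilon(\Omega_P)$. The set $\cX_\infty$ contributes $e_S$. These terms have degree zero, while $\mult(S)$ has degree $n_S$. Hence $n_S$ is even, and the difference in $\GW(K)$ is $\frac{n_S}{2}\HH$.
\end{proof}

\section{Curves with smooth tropicalization}\label{sec:smooth}

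In this section $\Gamma$ is smooth, that is, dual to a unimodular triangulation. We tropicalize in the affine coordinates $x,y$, so that $L_\infty$ is a coordinate line, and we write $Q=\sum A_{\alpha\beta}x^\alpha y^\beta$.

\subsection{Tropical asymptotes}
For $0\leq i\leq d-1$, the boundary edge from $(i,d-i)$ to $(i+1,d-1-i)$ lies in one triangle of the subdivision. Its third vertex is $(j,d-1-j)$ for some $j=j_i$. Put $\ell_i=|i-j_i|$. Let $v_i$ be the dual vertex of $\Gamma$, and let $\Lambda_i$ be the tropical line with vertex $v_i$. We call the component of $\Lambda_i\cap\Gamma$ that contains $v_i$ the \emph{central component}.

\begin{lemma}\label{lem:asym}
The set $C_\infty$ consists of $d$ distinct rational points $P_i$. The asymptote $T_i$ at $P_i$ is $y=\mu_ix+b_i$, where
\begin{equation}\label{eq:mub}
\mu_i\approx-\frac{A_{i+1,d-1-i}}{A_{i,d-i}},\qquad b_i\approx-\frac{A_{j,d-1-j}}{A_{i,d-i}}\,\mu_i^{\,i-j},
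\end{equation}
and $\Trop(T_i)=\Lambda_i$. Divide $\Omega_i=T_i\cdot C-2P_i$ into three Galois stable parts, according to whether a point tropicalizes to the left of the central component, into its closure, or below it. Their degrees are
\[
\begin{cases}
(\min(i,j),\ \ell_i-1,\ d-1-\max(i,j))&\text{if }j\neq i,\\
(i-1,\ 1,\ d-2-i)&\text{if }0<j=i<d-1,\\
(0,0,d-2)\text{, respectively }(d-2,0,0)&\text{if }j=i=0\text{, respectively }d-1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $F_d$ and $F_{d-1}$ be the homogeneous parts of $Q$ of degrees $d$ and $d-1$. The Newton polygon of $F_d(1,y)$ has $d$ edges of length one, which gives the rational slopes $\mu_i$. The coefficient of $x^{d-1}$ in $Q(x,\mu_ix+b_i)$ must vanish, so $b_i=-F_{d-1}(1,\mu_i)/\partial_yF_d(1,\mu_i)$. Here $F_{d-1}(1,\mu_i)\approx A_{j,d-1-j}\mu_i^{d-1-j}$ and $\partial_yF_d(1,\mu_i)\approx A_{i,d-i}\mu_i^{d-1-i}$. This proves \eqref{eq:mub}. At $|y|=|b_i|$ and $|x|=|b_i/\mu_i|$, the three monomials of the triangle have the same absolute value, so $\Trop(T_i)$ has vertex $v_i$.

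Suppose that a point of the open horizontal ray of $\Lambda_i$ lies in the region where $x^\alpha y^\beta$ dominates. At that radius, the dominant term of $Q(x,\mu_ix+b_i)$ is the one of degree $\alpha$. So exactly $\alpha$ points of $T_i\cdot C$ tropicalize to its left. If $j\neq i$, the horizontal ray enters a region with $\alpha=\min(i,j)$ at once. If $j=i$, it starts along an edge of $\Gamma$. This edge is unbounded for $i=0$, and otherwise it leads to a region with $\alpha=i-1$. The vertical ray is treated symmetrically, and the middle degree follows by subtraction.
\end{proof}

Since the points $P_i$ are rational, $w(\cX_\infty)=0$, and Theorem \ref{thm:main} becomes
\begin{equation}\label{eq:smooth}
\mult(S)=\frac{n_S}{2}\,\HH+\sum_{\Lambda_i\in S}\varepsilon(\Omega_i).
\end{equation}

\subsection{A formula in terms of the coefficients}
We say that $\Gamma$ has \emph{transverse asymptotes} if, outside the central component, each $\Lambda_i$ meets $\Gamma$ only in transverse crossings of edges. This holds when the valuations of the $A_{\alpha\beta}$ avoid finitely many hyperplanes. Indeed, each coordinate of a vertex is a linear function of the valuations at the corners of its dual triangle. Two vertices share this function only if they are joined by a vertical or horizontal edge.

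Put $a_i=-b_i/\mu_i$. To a crossing $p$ of multiplicity $\ell_p=\ell$ on $\Lambda_i$ we attach
\[
c_p=-\frac{A_{\alpha\beta}}{A_{\alpha+\ell,\beta'}}\,b_i^{\,\beta-\beta'}\qquad\text{or}\qquad c_p=-\frac{A_{\alpha\beta}}{A_{\alpha',\beta+\ell}}\,a_i^{\,\alpha-\alpha'},
\]
according as $p$ lies on the horizontal or the vertical ray. The two indices are the ends of the dual edge. In these expressions we replace $\mu_i$ and $b_i$ by their approximations \eqref{eq:mub}, so that $c_p$ is a signed Laurent monomial in the coefficients of $Q$. Finally, put $\varepsilon_0=0$ and, for $\ell\geq1$,
\[
\varepsilon_\ell(c)=\begin{cases}
\ell\qf1-\qf\ell-\frac{\ell-1}{2}\HH&\text{if $\ell$ is odd,}\\[2pt]
\ell\qf1-\qf\ell-\qf{\ell c}-\frac{\ell-2}{2}\HH&\text{if $\ell$ is even.}
\end{cases}
\]

\begin{theorem}\label{thm:explicit}
Suppose that $\Gamma$ has transverse asymptotes, and that the nonzero integers $\ell_i$ and $\ell_p$ are invertible in $k$. Then $L_\infty$ is automatically admissible, and
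\[
\mult(S)=\frac{n_S}{2}\,\HH+\sum_{\Lambda_i\in S}\Big(\varepsilon_{\ell_i}(1)+\sum_{\text{crossings }p\in\Lambda_i}\varepsilon_{\ell_p}(c_p)\Big).
\]
\end{theorem}

\begin{proof}
Computing traces in the monomial basis of $K[x]/(x^\ell-c)$ shows that $\varepsilon_\ell(c)$ is $\varepsilon$ of the set of $\ell$th roots of $c$. At a crossing $p$ on the horizontal ray, the dominant part of $Q(x,\mu_ix+b_i)$ is a monomial times $x^{\ell_p}-c_p$. By Hensel's lemma, the relation $\approx$ gives a Galois equivariant bijection between the roots of this binomial and the points of $\Omega_i$ above $p$. The same holds on the vertical ray.

If $\ell_i>0$, substitute $y-\mu_ix=b_i$ in the three terms of $Q$ that dominate at $v_i$. By \eqref{eq:mub}, the result is a monomial times $y^{\ell_i}-(\mu_ix)^{\ell_i}$, up to smaller terms. So $y/(\mu_ix)$ identifies the $\ell_i-1$ points of the middle part of $\Omega_i$ with the nontrivial $\ell_i$th roots of unity. Their contribution is $\varepsilon_{\ell_i}(1)$. If $\ell_i=0$, the middle part is empty or one rational point, and contributes nothing. Thus every $\Omega_i$ is reduced, so $L_\infty$ is admissible, and the formula follows from \eqref{eq:smooth}.
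\end{proof}

All of the integers $\ell_i$ and $\ell_p$ are less than $d$, so this proves Theorem \ref{thm:smoothintro}(1).

\subsection{Quartics without genericity}
Let $d=4$, and let $\Delta_i\in K^\times/(K^\times)^2$ be the discriminant of the degree two divisor $\Omega_i$. Recall that $n_S=4$ when $\operatorname{char}k\neq2$ \cite{BLMPR,JL}, so that $\frac{n_S}{2}\HH=2\HH$ in that case.

\begin{theorem}\label{thm:quartic}
Let $C$ be a quartic with smooth tropicalization. Then
\[
\mult(S)=\frac{n_S}{2}\,\HH+\sum_{\Lambda_i\in S}\big(\qf2-\qf{2\Delta_i}\big).
\]
The class $\Delta_i$ is trivial unless $(i,j_i)$ or $(3-i,3-j_i)$ is one of $(0,0)$, $(0,1)$, $(0,3)$, $(1,0)$. At most two classes have multiplicity different from $\frac{n_S}{2}\HH$, and neither of them is compact.
\end{theorem}

\begin{proof}
The formula is \eqref{eq:smooth}. If $\Delta_i$ is nontrivial, the two points of $\Omega_i$ are conjugate and lie in the same part in Lemma \ref{lem:asym}. This leaves the listed cases. Moreover, $\Lambda_i$ is then a tropical bitangent, by Lemma \ref{lem:trop}.

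Suppose that $\Delta_i$ is nontrivial and $i\in\{0,1\}$. We claim that the class of $\Lambda_i$ contains the vertical half-line above $v_0$. If $i=1$, then $j_1=0$. This forces $j_0=0$, and $v_0$ is the upper end of a vertical edge with lower end $v_1$. For either value of $i$, all components of $\Lambda_i\cap\Gamma$ other than the central one lie on the vertical ray.

Move the vertex of the line upward from $v_i$. While it is strictly between $v_1$ and $v_0$, the open horizontal and diagonal rays stay in the regions of $y^3$ and $xy^3$. Once it is above $v_0$, both stay in the region of $y^4$. So at every stage the intersection with $\Gamma$ consists of the same noncentral components as before and one more component, which contains $v_i$. The total multiplicity is $4$, so none of the multiplicities changes, and the line remains bitangent. This proves the claim.

Symmetrically, if $\Delta_i$ is nontrivial and $i\in\{2,3\}$, the class of $\Lambda_i$ contains the horizontal half-line to the right of $v_3$. The last statement follows.
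\end{proof}

\begin{remark}
For some residue fields our values differ from those listed in \cite[Appendix A.3]{MPS}. If $j_0=3$ and $\operatorname{char}k\neq2,3$, then $\Delta_0=-3$, whereas the square class of $3$ does not occur in that list. One can also see this factor directly. After rescaling, the initial form at $v_0$ is $y^4+xy^3+x^3$. This curve has a bitangent touching it at the two points where $s=y/x$ satisfies $s^2+\frac12s-\frac18=0$, and \eqref{eq:qtype} gives it the type $\qf{-3}$.
\end{remark}

\section{The real signed count}\label{sec:real}

Let $K=\Rt$, the real closed field of real Puiseux series. The \emph{signed count} $s(S)$ of a class is the signature of $\mult(S)$.

\begin{theorem}\label{thm:real}
Let $d$, $\Gamma$ and the admissible line $L_\infty$ be arbitrary. Let $c$ be the number of conjugate pairs of nonreal points in $C_\infty$. For a real point $P\in C_\infty$, let $c_P$ be the number of such pairs in $\Omega_P$. Then
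\[
s(S)=2\sum_{P\text{ real},\ \Trop(T_P)\in S}c_P\ +\ \begin{cases}2c(c-1)&\text{if }\Trop(L_\infty)\in S,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Take signatures in Theorem \ref{thm:main}. The signature of $[\Omega]$ is the number of real points of $\Omega$, and traces from $K(\sqrt{-1})$ have signature zero. By \eqref{eq:w}, the signature of $w(\cX_\infty)$ is the number of two-element subsets of $C_\infty$ that are disjoint from their conjugates, which is $4\binom c2$.
\end{proof}

\begin{theorem}\label{thm:024}
Let $C$ be a quartic over $\Rt$ with smooth tropicalization, and let $L_\infty$ be an admissible coordinate line. Then the total signed count is $0$, $2$ or $4$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:quartic} and Lemma \ref{lem:trop}, the total is twice the number of negative $\Delta_i$. By symmetry it suffices to show that $\Delta_0$ and $\Delta_1$ are not both negative. Suppose they are. Then $j_0=j_1=0$, and \eqref{eq:mub} shows that the $x$-intercepts of $T_0$ and $T_1$ satisfy
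\[
a_0\approx-A_{03}/A_{13},\qquad a_1\approx A_{03}/A_{13}.
\]
Below $v_1$, the tropical lines $\Lambda_0$ and $\Lambda_1$ share their vertical ray, and there $x\approx a_i$ on $T_i$. Just below $v_1$ the monomial $x^2y^2$ dominates. Since $Q$ has no real affine zero on $T_0$ or $T_1$, it has the sign of $A_{22}$ at all real affine points of both lines.

Let $p$ be the first point of $\Gamma$ below $v_1$. The initial form of $Q/(A_{22}x^2y^2)$ at $p$ is $1+M$ or $1+M+M'$, where $M$ and $M'$ are real Laurent monomials of negative degree in $y$. By unimodularity, their exponent vectors are linearly independent modulo $2$. So some choice of signs for $x$ and $y$ makes all of these monomials negative. Every choice occurs at a real point of $T_0$ or $T_1$ that tropicalizes to $p$, and the leading coefficient of $y$ can be taken as small as we like. For a small leading coefficient, $Q/A_{22}$ is negative at that point. This is a contradiction.
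\end{proof}

The next example shows that, without genericity, the tropicalization and the square classes of the coefficients do not determine the count.

\begin{example}\label{ex:nongeneric}
For a positive real number $u\neq2$, let
\begin{align*}
Q_u={}&t^6+t^2x+t^3y-x^2+uxy+t^2y^2+t^4x^3+tx^2y+xy^2+t^4y^3\\
&+t^{10}x^4+t^6x^3y+t^4x^2y^2+t^4xy^3+t^9y^4 .
\end{align*}
The Newton subdivision is the standard triangulation by lines parallel to the sides, with the edge from $(1,1)$ to $(2,1)$ flipped. So $\Gamma$ is smooth and $j_i=i$ for all $i$. By Lemma \ref{lem:asym}, each of $\Omega_1$ and $\Omega_2$ consists of two distinct rational points.

We have $\mu_3\approx-t^4$ and $b_3\approx-t^{-2}$. The coefficients of $1,x,x^2$ in $Q_u|_{T_3}$ have valuations at least $-2$, exactly $-4$, and exactly $-1$, so $\Delta_3$ is trivial. On $T_0$ we have $x=a_0+y/\mu_0$ with $a_0\approx-1$ and $1/\mu_0\approx-t^5$, so $Q_u|_{T_0}$ reduces to $-(1+uy+y^2)$. Thus $L_\infty$ is admissible, and the total count is
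\[
14\,\HH+\qf2-\qf{2(u^2-4)}.
\]
The quartics for $u=1$ and $u=4$ have the same tropicalization, and their coefficients agree up to squares. Their signed counts are $2$ and $0$.
\end{example}

Finally, a compact class of a singular tropical quartic need not be hyperbolic.

\begin{example}\label{ex:compact}
For $N$ large and a general real quartic polynomial $G$, let
\[
Q=(y^2-x^2)(xy+tx)+x^2+t^6x^2y+t^5xy+t^{11}x+t^{15}y+t^NG .
\]
The region where $x^2$ dominates lies vertically below the broken line through
\[
(-11,-7),\ (-10,-5),\ (-9,-4),\ (-3,-1),\ (0,0),\ (1,-1).
\]
Its neighbors, from left to right, are the regions of $x$, $y$, $xy$, $xy^2$, $xy^3$, $x^3y$ and $x^3$. Its interior contains the parallelogram
\[
S=\{-7\leq X_2\leq-5,\ |X_1-X_2|\leq2\}.
\]
For a tropical line with vertex in $S$, the horizontal and the diagonal ray each meet $\Gamma$ in one component of multiplicity $2$. If the vertex is just outside $S$, one of these rays has an isolated crossing of multiplicity $1$. Hence $S$ is a compact bitangent class.

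Two asymptotes have slopes of valuation $\pm N$ and do not tropicalize into $S$. The other two have $\mu\approx\pm1$ and $b\approx\mp t^6/2$, so their tropicalizations have the vertex $(-6,-6)\in S$. The restrictions of $Q$ to these two lines have discriminants $\approx\pm2t^{21}$. Exactly one of them is negative, so $s(S)=2$ by Theorem \ref{thm:real}.
\end{example}

\end{document}
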